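\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\bv{\mathbf{v}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Subconvexity for zeta functions of prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove subconvex bounds for the zeta functions of regular prehomogeneous vector spaces, with an explicit exponent in the $t$-aspect, and in the hybrid aspect for twists by Dirichlet characters. For the spaces that parametrize cubic, quartic and quintic rings we save $|t|^{1/12-\eps}$.
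\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The subject of the paper}
This paper is about the size, on the critical line, of the Dirichlet series that count integral orbits in a prehomogeneous vector space. We show that these series are smaller by a power of the conductor than the convexity bound allows.

To define them, let $V$ be a $\Q$-vector space of dimension $n$, let $H\subset \mathrm{GL}(V)$ be a connected reductive $\Q$-group without non-trivial $\Q$-characters, and put $G=\mathbb{G}_m\cdot H$. Let $P$ be an $H$-invariant form of degree $d$, irreducible over $\Q$. We assume throughout that
\begin{itemize}
\item[(A1)] $V^\circ=\{x\,|\,P(x)\neq0\}$ is a single $G$-orbit over $\overline{\Q}$;
\item[(A2)] for $x\in V^\circ(\Q)$ the connected stabilizer $G_x^0$ has no non-trivial $\Q$-character.
\end{itemize}
The first condition says that $(G,V)$ is a regular prehomogeneous vector space with one basic relative invariant over $\Q$. The second is the usual condition for the volumes below to be finite. It holds whenever the stabilizers are finite or semisimple.

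Fix a lattice $L\subset V(\Q)$ on which $P$ has integral coefficients, an arithmetic group $\Gamma\subset H(\R)^+$ preserving $L$, and a connected component $V_+$ of $V^\circ(\R)$. Since $V_+$ is an orbit of $\R_{>0}\cdot H(\R)^+$, each $x\in L\cap V_+$ has a density $\mu(x)$ defined by
\begin{equation}\label{eq-mu}
\int_0^\infty\!\!\int_{H(\R)^+/\Gamma_x}\phi(gx/X)\,dg\,\frac{dX}{X}=\mu(x)\int_{V_+}\phi(y)|P(y)|^{-n/d}dy
\end{equation}
for $\phi\in C_c(V_+)$. For finite stabilizers $\mu(x)$ is a constant multiple of $1/|\Gamma_x|$. If $\chi$ is a primitive Dirichlet character modulo $q\geq1$, put
\begin{equation}\label{eq-zeta}
\xi(s,\chi)=\sum_{x\in\Gamma\backslash(L\cap V_+)}\frac{\mu(x)\chi(P(x))}{|P(x)|^s}.
\end{equation}
For $q=1$ this is the zeta function $\xi(s)$ of Sato and Shintani \cite{SS}. The series converges for $\re s>n/d$ (see \cite{Saito,FL}), and the functional equation exchanges $s$ and $n/d-s$. On the critical line the convexity bound reads
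\[
\xi\Big(\frac{n}{2d}+it\Big)\ll|t|^{n/4+\eps}.
\]

The best known examples are Shintani's zeta functions of binary cubic forms \cite{Shintani} and their analogues for quartic and quintic rings \cite{Yukie,Bh3,Bh4}. These have degrees $4$, $12$ and $40$, and no Euler product is available for them. Thorne \cite{Thorne} asked for a subconvex bound in the cubic case, and Hough and Lee \cite{HL1} proved one, with the exponent $98/99$ in place of $1$. They later treated twists of the same series by Maass forms \cite{HL2}. For Epstein zeta functions subconvexity was proved by Blomer \cite{Blomer}.

The introduction of \cite{HL1} proposes an extension to a general class of prehomogeneous vector spaces, in both the $t$ and the $q$ aspect. As far as we know no such extension has appeared. In particular we know of no subconvex bound for quartic or quintic rings, and of none in the $q$-aspect for the cubic $L$-functions of Taniguchi and Thorne \cite{TT}.

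The main difficulty is the cusp of $H(\R)/\Gamma$. It can carry a positive proportion of the orbits, so it cannot be discarded, and its structure becomes complicated in higher rank. We avoid any case analysis by using one fact: the gradient of $P$ at a non-singular point is a non-singular point of the dual space. As a consequence $P$ varies along some short lattice vector, however far the lattice is in the cusp.

\subsection{Statements of the results}
The dual space $V^*$ carries an invariant $P^*$ of degree $d$ with the same properties as $P$. Choose a basis $e_1,\dots,e_n$ of $V(\Q)$ consisting of weight vectors for a maximal $\Q$-split torus of $H$. Let $D\leq d$ be the largest degree of $P$ or $P^*$ in a single coordinate, with respect to this basis and its dual.

\begin{thm}\label{thm-t}
Assume (A1) and (A2), and let $\delta=\min\big(\frac1{12},\frac1{D+2}\big)$. Then for $|t|\geq1$
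\[
\xi\Big(\frac{n}{2d}+it\Big)\ll|t|^{n/4-\delta+\eps}.
\]
\end{thm}

For the spaces that parametrize rings we have $D\leq10$, which gives the following.

\begin{cor}\label{cor-rings}
Let $\xi_3,\xi_4,\xi_5$ be zeta functions attached to $\mathrm{Sym}^3\Z^2$, $\Z^2\otimes\mathrm{Sym}^2\Z^3$ and $\Z^4\otimes\wedge^2\Z^5$ respectively. Then for $|t|\geq 1$
\[
\xi_3(\tfrac12+it)\ll|t|^{1-\frac1{12}+\eps},\quad
\xi_4(\tfrac12+it)\ll|t|^{3-\frac1{12}+\eps},\quad
\xi_5(\tfrac12+it)\ll|t|^{10-\frac1{12}+\eps}.
\]
\end{cor}

\begin{rem}
A saving that is valid for all spaces cannot exceed $1/2$, see subsection~\ref{sec-limit}.
\end{rem}

To state the result for twists, recall that the $b$-function is defined by $P^*(\partial)P^{s+1}=b(s)P^s$. It is a polynomial of degree $d$ with rational roots. In subsection~\ref{sec-fourier} we fix an integer $N$, depending only on the data above, which is divisible by the primes of bad reduction.

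\begin{df}
A primitive character $\chi=\prod_p\chi_p$ modulo $q$ is \emph{admissible} if $(q,N)=1$ and, for each prime $p$ dividing $q$ exactly once, the order of $\chi_p$ is not the denominator of a root of $b(s)$.
\end{df}

Thus for a prime $p\nmid N$ we exclude a bounded number of characters modulo $p$, and no primitive character modulo a higher power of $p$. Our second main result is the following.

\begin{thm}\label{thm-hybrid}
Assume (A1) and (A2), and that $P$ is absolutely irreducible. There is a $\delta>0$ such that for all admissible $\chi$ modulo $q>1$ and all real $t$
\[
\xi\Big(\frac{n}{2d}+it,\chi\Big)\ll\big(q(1+|t|)\big)^{n/4-\delta}.
\]
\end{thm}

The exponent is effective but small, and we do not compute it. The theorem gives cancellation slightly beyond the P\'olya--Vinogradov range, which here is $Z>q^{d/2}$.

\begin{cor}\label{cor-pv}
Under the same assumptions, for a fixed $W\in C_c^\infty(\R_{>0})$ and all $Z\geq1$,
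\[
\sum_{x\in\Gamma\backslash(L\cap V_+)}\mu(x)\chi(P(x))W\big(|P(x)|/Z\big)\ll Z^{n/2d}q^{n/4-\delta}.
\]
\end{cor}

\begin{rem}
For cubic, quartic and quintic rings all quadratic characters of conductor prime to $N$ are admissible. The excluded orders are listed in subsection~\ref{sec-rings}.
\end{rem}

\subsection{The organization of the paper}
Section~\ref{sec-theta} expresses $\xi(s,\chi)$ as an integral of theta series over $H(\R)/\Gamma$ and counts non-singular lattice points in a Siegel set. The count is in substance that of Finis and Lapid \cite{FL}, whose approach goes back to Yukie \cite{Yukie}. We include a proof since we need a refinement with an extra saving.

Theorem~\ref{thm-t} is proved in Section~\ref{sec-t}. As in \cite{HL1} the cancellation comes from van der Corput's method. The difference is that we obtain the same relative saving for every lattice, so that nothing has to be trimmed. A reader interested only in the $t$-aspect can stop there.

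The proof of Theorem~\ref{thm-hybrid} has two parts. In Section~\ref{sec-cusp} we show that in the cusp either the sum can be completed along very short vectors, or the dual sum has few terms. In Section~\ref{sec-round} we treat nearly round lattices by the method of Burgess \cite{Burgess}. For forms in many variables and a prime modulus this was done by Pierce and Xu \cite{PX}, using Xu's stratification \cite{Xu}. We need composite moduli and the archimedean place at the same time, as in Heath-Brown's hybrid bound \cite{HB}, and we need uniformity in the order of $\chi$. Section~\ref{sec-ex} contains examples and some open questions.

\subsubsection*{Notational conventions}
We write $e(x)=e^{2\pi ix}$, $x^+=\max(x,0)$ and
\[
\tau=1+|t|,\qquad C=q\tau,\qquad K(x)=\chi(P(x)),\qquad K_p(x)=\chi_p(P(x)).
\]
The group acts on $V^*$ contragrediently, $L^*$ is the dual lattice, and $L$ has covolume $1$. The letter $\eps$ denotes an arbitrarily small and $E$ an arbitrarily large constant. Implied constants may depend on these and on all fixed data, but not on $\chi$, $q$ or $t$. We use without comment that $O(1)^{\#\{p\mid q\}}\ll q^\eps$.

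A \emph{weight} is a function $w$ in a fixed bounded subset of $C_c^\infty(V^\circ(\R))$, that is with support in a fixed compact set and with bounded derivatives of each order. It may depend on $t$.

\section{Reduction to theta series}\label{sec-theta}

\subsection{The gradient map}
We recall some standard facts, see \cite[Chapters 2 and 4]{Kimura} and \cite[\S1]{Gyoja}. The stabilizers of points of $V^\circ$ are reductive. The set $V^{*\circ}=\{P^*\neq0\}$ is a single orbit, and
\[
F=\nabla\log P:V^\circ\to V^{*\circ}
\]
is a $G$-equivariant isomorphism over $\Q$ with inverse $\nabla\log P^*$. The product $P(x)P^*(F(x))$ is a non-zero constant $b_0$. In particular the Hessian $\Omega_x$ of $\log P$ is non-degenerate for $x\in V^\circ$, and (A1), (A2) hold for $V^*$ as well.

Let $e_1^*,\dots,e_n^*$ be the dual basis. We say that $I\subset\{1,\dots,n\}$ is \emph{active} if $P^*$ vanishes identically on the span of the $e_i^*$ with $i\notin I$.

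\begin{lem}\label{lem-grad}
If $I$ is active, then $\max_{i\in I}|\partial_iP|\gg1$ on every compact subset of $V^\circ(\R)$.
\end{lem}
\begin{proof}
If all these derivatives vanished at some $x\in V^\circ$, we would have $P^*(F(x))=0$.
\end{proof}

\subsection{Counting in a Siegel set}
Let $S$ be the maximal $\Q$-split torus chosen above and $\fa_+$ a closed positive chamber in its real Lie algebra. Let $\lambda_i$ be the weight of $e_i$, and note that $\sum_i\lambda_i=0$. Below $\beta$ runs over the positive roots, repeated according to multiplicity, and $\rho=\sum_\beta\beta$. As $H$ has no $\Q$-characters, $\max_\beta\beta(h)\gg|h|$ on $\fa_+$.

By reduction theory \cite[\S\S12--15]{Borel} there are a compact set $\mathcal K\subset H(\R)$ and a finite set $\mathcal G\subset H(\Q)$ containing $1$ such that for $\phi\geq0$
\begin{equation}\label{eq-siegel}
\int_{H(\R)/\Gamma}\phi(g)\,dg\ll\sum_{\gamma\in\mathcal G}\int_{\fa_+}\sup_{g_0\in\mathcal K}\phi(g_0e^{-h}\gamma)\,e^{-\rho(h)}dh.
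\end{equation}
We scale the $e_i$ so that they lie in all the lattices $\gamma L$.

For $h\in\fa_+$ and $\ell\in\R$ let $V[h,\ell]$ be the span of the $e_i$ with $\lambda_i(h)\geq-\ell$. Call $(h,\ell)$ \emph{regular} if $P$ does not vanish identically on this subspace. This forces $\ell\geq0$, since otherwise $e^{-uh}$ contracts the subspace to $0$ as $u\to\infty$. Put
\[
\cN(h,\ell)=\prod_{i=1}^n\max\big(1,e^{\ell+\lambda_i(h)}\big)
\]
if $(h,\ell)$ is regular, and $\cN(h,\ell)=0$ otherwise.

The coordinates of $x\in\gamma L$ have bounded denominators, and $|g_0e^{-h}x|\leq X$ implies $x_i\ll Xe^{\lambda_i(h)}$. Hence for a suitable constant $c_0\geq0$
\begin{equation}\label{eq-box}
\#\{x\in L\cap V^\circ\,:\,|g_0e^{-h}\gamma x|\leq X\}\ll\cN(h,\log X+c_0).
\end{equation}
We define $\cN^*$ in the same way for $V^*$, whose weights are the $-\lambda_i$. The next lemma applies to it as well.

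\begin{lem}\label{lem-count}
Suppose that $(h,\ell_0)$ is regular and $\ell\geq\ell_0$. Then
\begin{enumerate}
\item[(i)] $\cN(h,\ell)e^{-\rho(h)}\leq\exp\big(n\ell-\sum_\beta\min(\beta(h),\ell-\ell_0)\big)$;
\item[(ii)] $\cN(h,\ell)e^{-\rho(h)}\leq\exp(c_1\ell-c_2|h|)$ for some constants $c_1,c_2>0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\log\cN(h,\ell)=n\ell+\sum_i(-\lambda_i(h)-\ell)^+$. Choose a non-singular $x\in V[h,\ell_0]$. The map $\fg\to V$, $A\mapsto Ax$, is surjective. For $u\geq0$ it sends the part of $\fg$ of $h$-weight at least $-u$ into $V[h,\ell_0+u]$. Comparing codimensions,
\[
\#\{i\,:\,\lambda_i(h)<-\ell_0-u\}\leq\#\{\beta\,:\,\beta(h)>u\}.
\]
Integration over $u\geq\ell-\ell_0$ gives
\[
\sum_i(-\lambda_i(h)-\ell)^+\leq\sum_\beta\big(\beta(h)-(\ell-\ell_0)\big)^+,
\]
which is (i).

The regular pairs form a closed cone, and $\sum_i(-\lambda_i(h)-\ell)^+-\rho(h)$ is continuous and homogeneous on it. By compactness (ii) follows if this function is negative at the regular pairs $(h,0)$ with $h\neq0$.

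For such a pair choose a non-singular rational $x\in V[h,0]$ and let $x_0=\lim_{u\to\infty}e^{-uh}x$. This is a rational point with $P(x_0)=P(x)$. It is fixed by the smallest subtorus $S'\subset S$ whose Lie algebra contains $h$. Since $V\simeq\fg/\fg_{x_0}$ as $S'$-modules, $\sum_i(-\lambda_i(h))^+-\rho(h)$ is the sum of the negative eigenvalues of $h$ on $\fg_{x_0}$. If there were none then, $G_{x_0}^0$ being reductive, $S'$ would be a non-trivial split torus in its centre. This contradicts (A2).
\end{proof}

We use (i) with $\ell_0=\ell$ when $|h|\ll1+\ell$, and (ii) for larger $h$. This gives
\begin{equation}\label{eq-mean}
\int_{\fa_+}\cN(h,\ell)e^{-\rho(h)}dh\ll e^{(n+\eps)\ell}.
\end{equation}

\subsection{Fourier transforms}\label{sec-fourier}
This subsection fixes $N$ and computes the local Fourier transforms. We choose $N$ so that every prime $p\nmid N$ has the following properties.
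\begin{itemize}
\item We have $p>\max(3,2d)$, and the $e_i$ form a basis of $\gamma L\otimes\Z_p$ for all $\gamma\in\mathcal G$.
\item The form $P^*$ is $p$-integral, $b_0$ is a $p$-adic unit, and $F:V^\circ\to V^{*\circ}$ is an isomorphism over $\Z_p$.
\item If $P$ is absolutely irreducible, so is its reduction.
\item The formula (\ref{eq-DG}) below is valid.
\end{itemize}

We need two elementary facts about prime powers. First, if a polynomial over $\Z_p$ of degree at most $d'<p$ is non-zero modulo $p$, then
\begin{equation}\label{eq-roots}
\text{it vanishes modulo $p^j$ on a set of measure at most $d'p^{-j/d'}$.}
\end{equation}
In one variable this follows by factoring over $\overline{\Q}_p$. In general one restricts to lines in a direction on which the leading form of the reduction does not vanish.

Second, let $\chi_p$ be primitive modulo $p^k$ with $k\geq2$, and put $j=\lfloor k/2\rfloor$. The series for the logarithm shows that there is a unit $a$ such that, for $p\nmid P(z)$,
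\begin{equation}\label{eq-taylor}
K_p(z+p^jy)=K_p(z)\,e\Big(a\,\frac{p^j\langle F(z),y\rangle+\frac12p^{2j}\Omega_z(y,y)}{p^k}\Big).
\end{equation}
For a linear form $\Phi$ and a symmetric form $\Psi$ over $\Z_p$, the mean over $y$ of
\[
e\Big(\frac{p^j\langle\Phi,y\rangle+\frac12p^{2j}\Psi(y,y)}{p^k}\Big)
\]
vanishes unless $\Phi\equiv0\pmod{p^j}$. In that case it is $1$ for even $k$. For odd $k$ it is a normalized Gauss sum modulo $p$, of absolute value at most
\begin{equation}\label{eq-gauss}
p^{-n/2}\,|\ker(\Psi\bmod p)|^{1/2}.
\end{equation}

\begin{lem}\label{lem-Khat}
Let $\chi$ be admissible and $p^k\,\|\,q$. Then
\[
\widehat K_p(\eta)=\sum_{x\in L/p^kL}K_p(x)e(\langle\eta,x\rangle/p^k)
\]
vanishes if $p\mid P^*(\eta)$, and is at most $p^{kn/2}$ in absolute value otherwise.
\end{lem}
\begin{proof}
For $k\geq2$ use (\ref{eq-taylor}). The congruence $aF(z)+\eta\equiv0\pmod{p^j}$ has one solution if $p\nmid P^*(\eta)$ and none otherwise, and $\Omega_z$ is invertible modulo $p$. The claim follows from (\ref{eq-gauss}).

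Let $k=1$. If $-a_1,\dots,-a_d$ are the roots of $b(s)$, one can write
\[
\prod_i(T-e(a_i))=\prod_{j\geq1}(T^j-1)^{m_j}
\]
with integers $m_j$. Denef and Gyoja \cite[Theorem A1]{DG} evaluate $\widehat K_p$ on $V^{*\circ}(\F_p)$ for all large $p$. In absolute value their formula is
\begin{equation}\label{eq-DG}
|\widehat K_p(\eta)|=p^{n/2}\prod_{j\geq1}\big(|\mathcal{G}(\chi_p^j)|/\sqrt p\,\big)^{m_j},
\end{equation}
where $\mathcal G(\cdot)$ is the Gauss sum over $\F_p^*$. The $j$-th Gauss sum has absolute value $\sqrt p$ unless the order $\Delta$ of $\chi_p$ divides $j$, in which case it is $-1$. Now $\sum_{\Delta\mid j}m_j$ is the multiplicity of $e(1/\Delta)$ among the $e(a_i)$, which is $0$ by admissibility.

So $|\widehat K_p|=p^{n/2}$ on $V^{*\circ}(\F_p)$. This set has as many points as $V^\circ(\F_p)$, so by Parseval's identity $\widehat K_p$ vanishes elsewhere.
\end{proof}

At the real place we put $\widehat f(\eta)=\int f(x)e(-\langle\eta,x\rangle)dx$.

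\begin{lem}\label{lem-fhat}
Let $f=w|P|^{-it}$ with a weight $w$. For $|t|\geq1$ there is a weight $w^*$ on $V^*$ such that
\[
\widehat f(-t\eta/2\pi)=|t|^{-n/2}w^*(\eta)|P^*(\eta)|^{it}+O\big(|t|^{-E}(1+|\eta|)^{-E}\big).
\]
For all $t$ we have $\widehat f(\eta)\ll\tau^{-n/2}(1+|\eta|/\tau)^{-E}$.
\end{lem}
\begin{proof}
The phase $\langle\eta,x\rangle-\log|P(x)|$ has at most one critical point, namely $x=F^{-1}(\eta)$. It is non-degenerate, and the critical value is $d-\log|b_0|+\log|P^*(\eta)|$. The first claim is therefore the stationary phase expansion with parameters \cite[Theorems 7.7.1 and 7.7.6]{Hormander}. The second follows from it, and is trivial for $|t|\leq1$.
\end{proof}

\subsection{An integral representation}
For $f=w|P|^{-it}$, $g\in H(\R)$ and $X>0$ let
\[
\Theta(g,X)=\sum_{x\in L}K(x)f(gx/X),\qquad\overline\Theta(X)=\int_{H(\R)^+/\Gamma}|\Theta(g,X)|\,dg.
\]
These vanish for small $X$, since $|P(x)|\geq1$ on $L\cap V^\circ$. By (\ref{eq-siegel}), (\ref{eq-box}) and (\ref{eq-mean}),
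\begin{equation}\label{eq-trivial}
\overline\Theta(X)\ll X^{n+\eps}.
\end{equation}

\begin{pro}\label{pro-rep}
Suppose that $q=1$ and $|t|\geq1$, or that $q>1$ and $\chi$ is admissible. There is a weight $w$ such that
\begin{equation}\label{eq-rep}
\Big|\xi\Big(\frac n{2d}+it,\chi\Big)\Big|\leq\int_0^\infty X^{-n/2}\,\overline\Theta(X)\frac{dX}X,
\end{equation}
and such that, with $Y=C/X$,
\begin{gather}
\Theta(g,X)\ll X^nC^{-n/2}\sum_{\eta\in L^*\cap V^{*\circ}}(1+|g\eta|/Y)^{-E},\label{eq-dual}\\
\overline\Theta(X)\ll C^{n/2+\eps}\min(1,Y)^E\qquad(X\geq1).\label{eq-long}
\end{gather}
\end{pro}
\begin{proof}
Let $s_0=n/2d+it$ and fix $w_0\in C_c^\infty(V_+)$ of integral $1$. If $q>1$ take $f=w_0|P|^{n/d-s_0}$. If $q=1$ we use a device of Sato and Shintani and take
\[
f=\pm\, b(s_0-n/d-1)^{-1}\,P^*(\partial)\big(w_0|P|^{n/d-s_0+1}\big).
\]
Since $b$ has degree $d$ and real roots, $f=w|P|^{-it}$ with a weight $w$ in both cases. Moreover $\int f|P|^{s_0-n/d}=1$. In the second case this follows by partial integration, for the right choice of sign.

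Put $\widehat K(\eta)=\sum_{x\in L/qL}K(x)e(\langle\eta,x\rangle/q)$. Poisson summation gives
\begin{equation}\label{eq-poisson}
\Theta(g,X)=(X/q)^n\sum_{\eta\in L^*\cap V^{*\circ}}\widehat K(\eta)\widehat f(Xg\eta/q).
\end{equation}
The singular $\eta$ drop out by Lemma~\ref{lem-Khat} if $q>1$, and because $\widehat f$ has the factor $P^*$ if $q=1$. Now (\ref{eq-dual}) follows from Lemmas~\ref{lem-Khat} and \ref{lem-fhat}. To get (\ref{eq-long}), split the sum according to $|g\eta|\leq2^jY$, $j\geq0$, and apply (\ref{eq-box}) and (\ref{eq-mean}) to $V^*$. Note that $|g\eta|\gg1$ for non-singular $\eta\in L^*$.

For $\re s>n/d$ we may unfold, by (\ref{eq-trivial}), and (\ref{eq-mu}) gives
\[
\int_0^\infty X^{-ds}\int_{H(\R)^+/\Gamma}\Theta(g,X)\,dg\,\frac{dX}X=\xi(s,\chi)\int_{V_+}f|P|^{s-n/d}.
\]
By (\ref{eq-long}) the left side converges absolutely for all $s$. The identity therefore continues to $s=s_0$, where it gives (\ref{eq-rep}).
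\end{proof}

The convexity bound $C^{n/4+\eps}$ follows from (\ref{eq-trivial}), (\ref{eq-rep}) and (\ref{eq-long}). The proof works for any real part of $s_0$. In particular, for admissible $\chi$ with $q>1$, the function $\xi(s,\chi)$ is entire and of polynomial growth in vertical strips.

\section{The $t$-aspect}\label{sec-t}

\subsection{Polynomials in one variable}
The next lemma is the only source of cancellation in this section.

\begin{lem}\label{lem-1d}
Let $Q$ be a real polynomial of degree at most $D$ with bounded coefficients. Let $\mathcal J$ be a subinterval of a fixed bounded interval, and suppose that $|Q|,|Q'|\gg1$ on $\mathcal J$. Let $\omega$ be a function on $\mathcal J$ which is bounded together with its derivative. Then, uniformly in $\theta,u_0\in\R$ and $M\geq1$,
\begin{gather}
\int_{\mathcal J}\omega(u)|Q(u)|^{-it}e(\theta u)\,du\ll\tau^{-1/(D+1)},\label{eq-1d-int}\\
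\sum_{u\in\mathcal J\cap(u_0+M^{-1}\Z)}\omega(u)|Q(u)|^{-it}\ll M\big(\tau^{1/6}M^{-1/2}+\tau^{-\delta}\big)\log2\tau,\label{eq-1d-sum}
\end{gather}
where $\delta=\min\big(\frac1{12},\frac1{D+2}\big)$.
\end{lem}
\begin{proof}
We may assume that $|t|\geq1$ and, by partial summation, that $\omega=1$. Let $\phi=\log|Q|$. For $u\in\mathcal J$ write
\[
Q(u+v)=Q(u)\prod_{i=1}^D(1+z_iv),\qquad z_i\in\mathbb C.
\]
The $z_i$ are bounded, and $\sum z_i=Q'(u)/Q(u)$ is bounded away from $0$. Furthermore $\phi^{(j)}(u)=\pm(j-1)!\sum_iz_i^j$. By Vandermonde's determinant $D$ consecutive power sums can vanish only if all the $z_i$ do. So by compactness, for each fixed $m\geq1$,
\begin{equation}\label{eq-turan}
\max_{m\leq j<m+D}|\phi^{(j)}(u)|\gg1\qquad(u\in\mathcal J).
\end{equation}
All derivatives of $\phi$ are bounded. Hence $\mathcal J$ splits into $O(1)$ intervals, on each of which one of the derivatives in (\ref{eq-turan}) is $\gg1$. With $m=2$, van der Corput's lemma \cite[VIII.1.2]{Stein} gives (\ref{eq-1d-int}).

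Now take $m=3$ and put $D'=\max(9,D-1)$, so that $\delta=1/(D'+3)$. By (\ref{eq-turan}) the set where $|\phi'''|\leq\sigma$ has measure $O(\sigma^{1/D'})$ for $\sigma\ll1$. It consists of $O(1)$ intervals, since $\phi'''$ is a rational function of bounded degree. The points with $|\phi'''|\leq\sigma_0=\tau^{-D'\delta}$ therefore contribute $O(M\tau^{-\delta}+1)$.

The remaining points lie in $O(\log2\tau)$ intervals of length $O(\sigma^{1/D'})$, on each of which $|\phi'''|\asymp\sigma$ for some $\sigma_0\leq\sigma\ll1$. The third derivative test \cite[Theorem 5.11]{Titchmarsh} says that a sum of length $l\geq1$, whose phase has third derivative of size $\lambda$, is $O(l\lambda^{1/6}+l^{1/2}\lambda^{-1/6})$. Here $l\ll M\sigma^{1/D'}$ and $\lambda\asymp\tau\sigma M^{-3}$, so each interval contributes
\[
\ll M^{1/2}\tau^{1/6}+M\tau^{-1/6}\sigma^{1/(2D')-1/6}.
\]
The last term is largest at $\sigma=\sigma_0$, where it equals $M\tau^{-\delta}$.
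\end{proof}

\subsection{The proof of Theorem~\ref{thm-t}}

\begin{pro}\label{pro-t}
Let $q=1$. For every weight $w$ and $X\geq1$,
\[
\overline\Theta(X)\ll X^{n+\eps}\big(\tau^{1/6}X^{-1/2}+\tau^{-\delta}\big)\log2\tau.
\]
\end{pro}
\begin{proof}
By (\ref{eq-siegel}) and (\ref{eq-mean}) it is enough to show that
\begin{equation}\label{eq-relative}
\Theta(g_0e^{-h}\gamma,X)\ll\cN(h,\ell)\big(\tau^{1/6}X^{-1/2}+\tau^{-\delta}\big)\log2\tau
\end{equation}
with $\ell=\log X+O(1)$. The left side vanishes unless $(h,\ell)$ is regular. As $w\circ g_0$ is again a weight, we may take $g_0=1$.

The set $I=\{i\,:\,\lambda_i(h)\geq0\}$ is active, because $e^{-uh}$ contracts the span of the remaining $e_i^*$ to $0$. There are only finitely many possibilities for $I$. So by Lemma~\ref{lem-grad} and a partition of unity we may assume that $w$ is supported in a small cube, on which $|P|\gg1$ and $|\partial_iP|\gg1$ for one fixed $i\in I$.

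Split $\gamma L$ into cosets of $\Z e_i$. On a coset the point $e^{-h}x/X$ moves parallel to $e_i$ in steps of $1/M$, where $M=Xe^{\lambda_i(h)}\geq X$. The number of cosets that meet the cube is $O(\cN(h,\ell)/M)$. Applying (\ref{eq-1d-sum}) to each of them gives (\ref{eq-relative}).
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm-t}]
We use (\ref{eq-rep}). By Proposition~\ref{pro-t} the range $X\leq|t|^{1/2}$ contributes
\[
\ll\tau^\eps\big(\tau^{1/6+(n-1)/4}+\tau^{n/4-\delta}\big)\ll\tau^{n/4-\delta+\eps}.
\]
For $X>|t|^{1/2}$ put $X'=|t|/2\pi X$ and insert Lemma~\ref{lem-fhat} into (\ref{eq-poisson}). This gives
\[
X^{-n/2}\Theta(g,X)=(2\pi X')^{-n/2}\Theta^*(g,X')+O\Big(X^{n/2}\tau^{-E}\sum_{\eta\in L^*\cap V^{*\circ}}(1+|g\eta|/X')^{-E}\Big).
\]
Here $\Theta^*$ is the theta series of $(V^*,L^*)$, with $-t$ in place of $t$ and with the weight $w^*(\pm\,\cdot)$. The error term is integrated as in the proof of (\ref{eq-long}) and contributes $O(1)$. Since $X'\leq|t|^{1/2}$, the main term is covered by Proposition~\ref{pro-t} for $V^*$.
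\end{proof}

\section{Twists: the cusp}\label{sec-cusp}

In this section and the next $\chi$ is admissible, $q>1$, and $w$ is the weight of Proposition~\ref{pro-rep}. We may assume that $C$ is large. We need a power saving over (\ref{eq-trivial}) when $X$ is close to $C^{1/2}$, and we start with the lattices that are far from round.

\begin{pro}\label{pro-cusp}
For every $\kappa'>0$ there are $\nu,\delta_1>0$ such that for $C^{1/2-\nu}\leq X\leq C^{1/2+\nu}$ and $\gamma\in\mathcal G$
\[
\int_{\substack{h\in\fa_+\\|h|>\kappa'\log C}}\ \sup_{g_0\in\mathcal K}|\Theta(g_0e^{-h}\gamma,X)|\,e^{-\rho(h)}dh\ll X^nC^{-\delta_1}.
\]
\end{pro}

We put $\sigma=1/(12nd)$ and $\ell_0=(\frac12-\sigma)\log C$, and we take $\nu\leq\sigma/2$. The argument depends on whether or not $(h,\ell_0)$ is regular for $V^*$. If it is not, the sums can be completed.

\begin{lem}\label{lem-complete}
Suppose that $(h,\ell_0)$ is not regular for $V^*$, and that $X\geq C^{1/2-\sigma/2}$. Then
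\[
\Theta(g_0e^{-h}\gamma,X)\ll\cN(h,\log X+O(1))\,C^{-1/(6d)+\eps}.
\]
\end{lem}
\begin{proof}
As before we may take $g_0=1$ and assume that $\cN\neq0$. The hypothesis says that $I=\{i\,:\,\lambda_i(h)>\ell_0\}$ is active. For $i\in I$ we have $M_i=Xe^{\lambda_i(h)}\geq C^{1-3\sigma/2}$. Identify $\Z^I$ with the lattice spanned by these $e_i$, and split $\gamma L$ into its cosets. At most $O(\cN/\prod_IM_i)$ cosets contribute.

By Poisson summation the sum over $x+\Z^I$ is $\prod_IM_i$ times $\sum_{\eta\in\Z^I}\mathcal A(\eta)\mathcal I(\eta)$, where
\begin{align*}
\mathcal A(\eta)&=q^{-|I|}\sum_{v\in(\Z/q)^I}K(x+v)e(\langle\eta,v\rangle/q),\\
\mathcal I(\eta)&=\int_{\R^I}f(e^{-h}x/X+u)\,e\Big(-\sum_{i\in I}\eta_iM_iu_i/q\Big)du.
\end{align*}
Partial integration gives $\mathcal I(\eta)\ll(1+|\eta|C^{-3\sigma/2})^{-E}$. So up to a negligible error only the $O(C^{2n\sigma})=O(C^{1/(6d)})$ terms with $|\eta|\leq C^{2\sigma}$ matter. It remains to show that
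\[
\mathcal A(\eta)\mathcal I(\eta)\ll C^{-1/(3d)+\eps}.
\]
By Lemma~\ref{lem-grad}, a partition of unity and (\ref{eq-1d-int}), we have $\mathcal I(\eta)\ll\tau^{-1/(d+1)}$. The sum $\mathcal A(\eta)$ factors over the prime powers $p^k\,\|\,q$, with $\eta$ multiplied by a unit in each factor. We claim that each factor is $O(p^{-k/(3d)})$.

If $\eta\equiv0\pmod p$, then by Fourier inversion the factor is a linear combination of values $\widehat K_p(\eta')$ with $p\mid\eta_i'$ for all $i\in I$. Since $I$ is active, $p\mid P^*(\eta')$. So the factor vanishes by Lemma~\ref{lem-Khat}.

Otherwise choose $i\in I$ with $p\nmid\eta_i$ and fix all variables except $v_i$. We get the mean of $\chi_p(Q(v))e(\eta_iv/p^k)$ for a polynomial $Q$ of degree at most $d$, which we may assume to be non-zero modulo $p$. For $k=1$ this is $O(p^{-1/2})$ by Weil's bound. For $k\geq2$ it follows from (\ref{eq-taylor}) that only the $v$ with
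\[
aQ'(v)+\eta_iQ(v)\equiv0\pmod{p^{\lfloor k/2\rfloor}}
\]
contribute. This polynomial is non-zero modulo $p$, as one sees by comparing degrees. By (\ref{eq-roots}) the mean is $O(p^{-k/(3d)})$.
\end{proof}

\begin{proof}[The proof of Proposition~\ref{pro-cusp}]
By Lemma~\ref{lem-complete} and (\ref{eq-mean}), the $h$ for which $(h,\ell_0)$ is not regular for $V^*$ contribute $O(X^nC^{-1/(6d)+\eps})$.

For the other $h$ we use (\ref{eq-dual}), which gives
\[
\Theta(g_0e^{-h}\gamma,X)\ll X^nC^{-n/2}\sum_{j\geq0}2^{-jE}\cN^*(h,\ell_j),\qquad\ell_j=\log(2^jY)+c_0 .
\]
To avoid a clash of notation write $\ell$ for any one of the numbers $\log(2^jY)+c_0$, and keep $\ell_0$ for $(\frac12-\sigma)\log C$. Since $Y\geq C^{1/2-\nu}$ we have $\ell-\ell_0\geq\frac\sigma2\log C$. Also $\max_\beta\beta(h)\gg\kappa'\log C$. Hence Lemma~\ref{lem-count}(i) gives
\[
\cN^*(h,\ell)e^{-\rho(h)}\leq e^{n\ell}C^{-\delta_2}
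\]
with $0<\delta_2\leq\sigma/2$ independent of $\nu$. We use this for $|h|\ll\ell$, and Lemma~\ref{lem-count}(ii) for larger $h$. The contribution of these $h$ is then
\[
\ll X^nC^{-n/2}Y^{n+\eps}C^{-\delta_2}\ll C^{n/2-\delta_2+\eps}\leq X^nC^{n\nu-\delta_2+\eps}.
\]
This is sufficient if $n\nu\leq\delta_2/2$.
\end{proof}

\section{Twists: nearly round lattices}\label{sec-round}

From now on $P$ is absolutely irreducible. The aim of this section is the following estimate.

\begin{pro}\label{pro-round}
There are $\kappa,\delta_0>0$ such that $\Theta(g,X)\ll X^nC^{-\delta_0}$ whenever $\|g\|,\|g^{-1}\|\leq C^\kappa$ and $C^{1/2-\kappa}\leq X\leq C^{1/2+\kappa}$.
\end{pro}

\subsection{Reduction to a moment}
Let $0<\alpha<1/100$ be a constant to be fixed later, and put
\[
\kappa=\alpha/4n,\qquad A=C^\alpha,\qquad B=X/A.
\]
Let $\cU_j$ be the closed $j\eps_0$-neighbourhood of $\bigcup_{1\leq\lambda\leq2}\lambda^{-1}\operatorname{supp}w$, where $\eps_0>0$ is so small that $\cU_4\subset V^\circ(\R)$. Fix a smooth $\omega\geq0$, not identically zero, supported in the ball of radius $\eps_0$.

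We write $\E_v$ for the average over $v\in L$ with weights proportional to $\omega(gv/B)$. The sum of these weights is $\asymp B^n$. For coefficients $|c_v|\leq1$, $z\in L/qL$ and $u\in\cU_3$ let
\[
S(z,u)=\E_v\,c_vK(z+v)|P(u+gv/B)|^{-it}.
\]

\begin{pro}\label{pro-moment}
If $\alpha$ is small enough and the integer $r$ is large enough, then uniformly in the $c_v$
\[
q^{-n}\sum_{z\in L/qL}\int_{\cU_2}|S(z,u)|^{2r}du\ll C^{-n/2+\alpha/4}.
\]
\end{pro}

We first show that this is sufficient.

\begin{proof}[The proof of Proposition~\ref{pro-round}]
Let $\mathcal P$ be the set of primes $a\in[A,2A]$ not dividing $q$, so that $|\mathcal P|\gg C^{3\alpha/4}$. In the sum defining $\Theta$ replace $x$ by $x+av$, and average over $a\in\mathcal P$ and $v$. Put $u=gx/aB$, and let $\bar a$ be the inverse of $a$ modulo $q$. Then
\[
K(x+av)=\chi(a)^dK(\bar ax+v),\qquad g(x+av)/X=(a/A)(u+gv/B).
\]
Only the terms with $u\in\cU_1$ contribute. We separate the variables in $w$ by
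\[
w((a/A)y)=(A/a)^n\int\widehat w(A\eta/a)e(\langle\eta,y\rangle)d\eta,
\]
where the integrand is $O((1+|\eta|)^{-n-1})$. Hence for some coefficients $c_v$
\begin{equation}\label{eq-amplified}
\Theta(g,X)\ll\frac1{|\mathcal P|}\sum_{a\in\mathcal P}\ \sum_{x\,:\,gx/aB\in\cU_1}|S(\bar ax,gx/aB)|.
\end{equation}
For each $a$ there are $O(X^n)$ terms, of which $O(B^n)$ have $x\in aL$. We bound the latter trivially.

The remaining pairs $(a,x)$ are well spaced. Indeed suppose that $\bar ax\equiv\bar a'x'\pmod q$ and $|u-u'|\leq1/\tau$. Then $a'x-ax'\in qL$, while
\[
|g(a'x-ax')|\leq4AX/\tau=o(qC^{-\kappa}).
\]
Thus $a'x=ax'$, and as $x\notin aL$ this gives $(a,x)=(a',x')$.

Let $0<\Delta<1$. The gradient of $S(z,\cdot)$ is $O(\tau)$. So if $|S(z,u)|\geq\Delta$, then $|S(z,\cdot)|\geq\Delta/2$ on a ball of radius $\gg\Delta/\tau$ around $u$. We may take these balls disjoint and contained in $\cU_2$. By Proposition~\ref{pro-moment} the number of remaining pairs with $|S|\geq\Delta$ is
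\[
\ll\Delta^{-2r-n}C^{n/2+\alpha/4}\leq\Delta^{-2r-n}X^nC^{\alpha/2}.
\]
Inserting this into (\ref{eq-amplified}) we get
\[
\Theta(g,X)\ll X^n\big(A^{-n}+\Delta+\Delta^{-2r-n}C^{-\alpha/4}\big),
\]
and it remains to choose $\Delta=C^{-\alpha/(4(2r+n+1))}$.
\end{proof}

We now prepare the proof of Proposition~\ref{pro-moment}. Let $\bv=(v_1,\dots,v_{2r})$, and let $\epsilon_j=1$ for $j\leq r$ and $\epsilon_j=-1$ for $j>r$. We read $K^{-1}$ as $\overline K$. Fix a smooth $w_2\geq0$ which is at least $1$ on $\cU_2$ and is supported in the interior of $\cU_3$. For $q'\mid q$ with $(q',q/q')=1$ put
\begin{gather*}
T_{q'}(\bv)=\prod_{p^k\|q'}\ p^{-kn}\sum_{z\in L/p^kL}\ \prod_{j=1}^{2r}K_p(z+v_j)^{\epsilon_j},\\
T_\infty(\bv)=\int w_2(u)\prod_{j=1}^{2r}|P(u+gv_j/B)|^{-it\epsilon_j}du.
\end{gather*}
Write $q=q_1q_2$, where $q_1$ is the product of the primes that divide $q$ exactly once. Expanding the power shows that the moment in Proposition~\ref{pro-moment} is at most
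\begin{equation}\label{eq-expand}
\E_\bv\,|T_{q_1}(\bv)\,T_{q_2}(\bv)\,T_\infty(\bv)|.
\end{equation}
We will bound $T_{q_1}$ outside a very small set, and $T_{q_2}T_\infty$ on average.

\subsection{The squarefree part}
The next lemma is proved by the moment method of Xu \cite{Xu}. We need constants that do not depend on the order of the character, and these are supplied by quantitative sheaf theory \cite{QST}.

\begin{lem}\label{lem-strat}
Let $J\geq1$, $r\geq nJ$ and $p\mid q_1$. There is a closed subvariety $Z_p\subset\mathbb A^{2rn}_{\F_p}$ of codimension at least $J$, whose components have total degree $O(1)$, such that $T_p(\bv)\ll p^{-n/2}$ for $\bv\notin Z_p$. The constants depend only on $n$, $d$ and $r$.
\end{lem}
\begin{proof}
For a finite extension $k$ of $\F_p$ let $K_k=\chi_p\circ\mathrm{Norm}_{k/\F_p}\circ P$, and put
\[
U_k(\bv)=\sum_{z\in k^n}\prod_jK_k(z+v_j)^{\epsilon_j}.
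\]
Interchanging the summations gives
\[
\sum_{\bv}|U_k(\bv)|^{2J}=\sum_{z_1,\dots,z_{2J}}\Big|\sum_{v\in k^n}\prod_{i\leq J}K_k(z_i+v)\prod_{i>J}\overline{K_k(z_i+v)}\Big|^{2r}.
\]
Since $F$ is dominant modulo $p$, no derivative $\partial_yP$ with $y\neq0$ vanishes identically. So distinct translates of $P$ are non-proportional, and they are absolutely irreducible. If some $z_i$ occurs only once in the tuple, the Kummer sheaf in the inner sum is ramified along $P(z_i+v)=0$. The inner sum is then $O(|k|^{n-1/2})$ by Deligne's theorem \cite{Deligne}. There are $O(|k|^{nJ})$ other tuples. As $r\geq nJ$, we obtain
\begin{equation}\label{eq-xu}
\sum_\bv|U_k(\bv)|^{2J}\ll|k|^{2rn+nJ}.
\end{equation}

The functions $U_k$ are the trace functions of a direct image with compact supports of a tensor product of Kummer sheaves. This complex is mixed with integral weights \cite{Deligne}. By \cite[\S\S6--7, in particular Theorem 6.8]{QST} its complexity is bounded in terms of $n,d,r$, and so its stalks have bounded total dimension.

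By \cite[Theorem 6.23]{QST}, on a variety of bounded complexity a complex of bounded complexity is lisse outside a proper closed subset of bounded degree. Applying this repeatedly we partition $\mathbb A^{2rn}_{\F_p}$ into $O(1)$ smooth connected strata, with closures of bounded degree, on which the cohomology sheaves are lisse. We may ignore the strata without an $\F_p$-point. The others are geometrically connected.

On such a stratum $\mathcal Y$ write the alternating sum of the cohomology sheaves as $\sum m_i[\mathcal F_i]$. Here the $m_i$ are non-zero integers and the $\mathcal F_i$ are distinct irreducible lisse sheaves over $\F_p$, each of them pure. If all their weights are at most $n$, then $U_{\F_p}\ll p^{n/2}$ on $\mathcal Y(\F_p)$, as required.

Otherwise let $n'\geq n+1$ be the largest weight. By the trace formula, Deligne's theorem and Schur's lemma, the Ces\`aro mean over the degree of $k$ of
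\[
|k|^{-\dim\mathcal Y-n'}\sum_{\bv\in\mathcal Y(k)}|U_k(\bv)|^2
\]
is the sum of $m_i^2$ over the constituents of weight $n'$. This is positive. By H\"older's inequality the left side of (\ref{eq-xu}) is then $\gg|k|^{\dim\mathcal Y+(n+1)J}$ for infinitely many $k$, and so $\dim\mathcal Y\leq2rn-J$. We let $Z_p$ be the union of the closures of these strata.
\end{proof}

\begin{lem}\label{lem-sqfree}
If $r$ is large enough in terms of $\alpha$, then
\[
T_{q_1}(\bv)\ll q_1^{-n/2}C^{\alpha/8+\eps}
\]
outside a set of $\bv$ of probability $O(C^{-n})$.
\end{lem}
\begin{proof}
Take $J\geq2n/\kappa$ and $r\geq nJ$. Let $q_0$ be the product of the $p\mid q_1$ with $\bv\bmod p\in Z_p$. Then $T_{q_1}\ll C^\eps(q_0/q_1)^{n/2}$, which gives the claim if $q_0\leq C^\kappa$. Otherwise $q_0$ has a divisor $q'>C^\kappa$ that is either a prime or at most $C^{2\kappa}$. There are $O(C^\eps)$ possibilities for $q'$. So it is enough to show that $q'\mid q_0$ has probability $O(C^{-\kappa J+\eps})$ for each of them.

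Let $B_0=\lfloor C^{1/4}\rfloor$. The support of $\omega(gv/B)$ is covered by $O((B/B_0)^n)$ cubes of side $B_0$. We may therefore assume that $\bv$ is uniformly distributed in a cube of side $B_0$. A variety of dimension $l$ and bounded degree has $O(M^l)$ points in a product of sets of size $M$. If $q'\leq B_0$, the Chinese remainder theorem now bounds the probability by $O(C^\eps q'^{-J})$. If $q'>B_0$, then $q'$ is a prime and the probability is $O(B_0^{-J})$.
\end{proof}

\subsection{The powerful part and the real place}
Write $q_2=R^2m$, where $m$ is the product of the primes that occur in $q_2$ to an odd power. Note that $m\mid R$. The average of $T_{q_2}T_\infty$ will be reduced to the sums
\[
W=\E_v\,\mathbf 1_{(P(z+v),R)=1}\ e\Big(\frac{\langle F(z+v),\theta\rangle}R+\frac{\Omega_{z+v}(y,y')}m+\langle F(u+gv/B),\theta_\infty\rangle\Big).
\]
Here $z,\theta\in L/RL$, $y,y'\in L/mL$, $u\in\cU_3$, and $\theta_\infty\in V(\R)$ satisfies $|\theta_\infty|\ll\tau^{1/2}$.

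Call a prime $p\mid R$ \emph{trivial} for $(\theta,y,y')$ if $p$ does not divide the denominator of $\theta/R$, and if in addition $p\nmid m$ or one of $y,y'$ is zero modulo $p$. Let $p^{j_p}$ be the larger of $p$ and the $p$-part of the denominator of $\theta/R$. We put
\[
R_1=\prod_{p\mid R}p^{j_p},\qquad R'=\prod_{p\text{ non-trivial}}p^{j_p}.
\]

\begin{lem}\label{lem-W}
There is a constant $0<c\leq1/(6d)$, independent of $\alpha$ and $r$, such that if $\alpha\leq c/(10(n+2))$ then
\[
W\ll\big(R'(1+|\theta_\infty|)\big)^{-c/2}+C^{-c/4}.
\]
\end{lem}
\begin{proof}
The arithmetic factor in $W$ has period $R_1$. Let $\mathcal A(\eta)$ be the mean, over $v$ modulo $R_1$, of its product with $e(\langle\eta,v\rangle/R_1)$. By Poisson summation $W\ll\sum_{\eta\in L^*}|\mathcal A(\eta)\mathcal I(\eta)|$, where
\[
\mathcal I(\eta)=\int\omega(x)\,e\big(\langle F(u+x),\theta_\infty\rangle-B\langle g\eta,x\rangle/R_1\big)dx.
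\]

For a unit vector $\theta'$ the rational function $\langle F(x),\theta'\rangle$ is non-zero and homogeneous of degree $-1$, so it is not affine on any open set. At each point, therefore, some directional derivative of order at least $2$ is non-zero. By compactness in $x$ and $\theta'$, a partition of unity and van der Corput's lemma,
\begin{equation}\label{eq-Ibound}
\mathcal I(\eta)\ll(1+|\theta_\infty|)^{-c}
\end{equation}
for some $c>0$, uniformly in $\eta$. We may take $c\leq1/(6d)$.

The sum $\mathcal A(\eta)$ factors over the primes. At a trivial prime the factor is a Fourier coefficient of the indicator function of $V^\circ(\F_p)$. It is at most $1$, and it is $O(1/p)$ if $\eta\not\equiv0\pmod p$.

We claim that at a non-trivial prime the factor is $O(p^{-j/(6d)})$, where $j=j_p$. Up to a constant of modulus one it is the mean over $x$ modulo $p^j$ of
\[
\mathbf 1_{p\nmid P(x)}\ e\Big(\frac{\langle F(x),\theta_p\rangle+\langle\eta_p,x\rangle}{p^j}+\frac{\Omega_x(y,y'_p)}p\Big).
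\]
Here either $\theta_p\not\equiv0\pmod p$, or $j=1$ and both $y$ and $y'_p$ are non-zero modulo $p$.

If $j\geq2$, shifting $x$ by multiples of $p^{\lceil j/2\rceil}$ shows that only the solutions of
\[
P(x)^2\Omega_x(\theta_p,\cdot)+P(x)^2\eta_p\equiv0\pmod{p^{\lfloor j/2\rfloor}}
\]
contribute. The two terms are homogeneous of degrees $2d-2$ and $2d$, and the first is non-zero modulo $p$ since $\Omega$ is non-degenerate. So (\ref{eq-roots}) gives the claim.

If $j=1$, one of the functions $\langle F(x),\theta_p\rangle$ and $\Omega_x(y,y_p')$ is not identically zero modulo $p$. For the first this is clear when $\theta_p\not\equiv0$. If the second vanished with $y,y_p'\not\equiv0$, we would have
\[
P\,\partial_y\partial_{y_p'}P=\partial_yP\cdot\partial_{y_p'}P.
\]
The irreducible form $P$ would then divide a non-zero form of smaller degree, which is impossible. On a line $\lambda x_0$ the phase is
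\[
\lambda^{-1}\langle F(x_0),\theta_p\rangle+\lambda^{-2}\Omega_{x_0}(y,y_p')+\lambda\langle\eta_p,x_0\rangle.
\]
Outside a proportion $O(1/p)$ of the $x_0$ this has a pole at $\lambda=0$. Weil's bound then shows that the factor is $O(p^{-1/2})$, and the claim is proved.

It follows that $\mathcal A(0)\ll R'^{-c/2}$, so the term $\eta=0$ is acceptable. For $\eta\neq0$ the product of the primes dividing $\eta$ is $O(|\eta|)$, and so
\[
\mathcal A(\eta)\ll C^\eps R_1^{-c}|\eta|.
\]
Let $M=R_1(1+|\theta_\infty|)C^{2\kappa}/B$, and note that $M\ll C^{2\alpha}$. For $|\eta|>M$ partial integration gives $\mathcal I(\eta)\ll(|\eta|C^\kappa/M)^{-E}$, so these terms are negligible. If there are any other non-zero $\eta$, then $M\gg1$ and hence $R_1(1+|\theta_\infty|)\gg C^{1/2-2\alpha}$. By (\ref{eq-Ibound}) they contribute
\[
\ll M^{n+1}C^{-c(1/2-2\alpha)+\eps}\ll C^{-c/4}.\qedhere
\]
\end{proof}

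\begin{lem}\label{lem-powerful}
If $\alpha\leq c/(10(n+2))$ and $r\geq8n/c$, then $\E_\bv|T_{q_2}(\bv)T_\infty(\bv)|\ll(q_2\tau)^{-n/2}C^\eps$.
\end{lem}
\begin{proof}
Put
\[
\Phi(z)=\sum_j\epsilon_jF(z+v_j),\qquad\Psi_z=\sum_j\epsilon_j\Omega_{z+v_j},\qquad\Phi_\infty(u)=\sum_j\epsilon_jF(u+gv_j/B).
\]
We apply (\ref{eq-taylor}) and (\ref{eq-gauss}), and bound the square root in (\ref{eq-gauss}) by the size of the kernel itself. This gives
\[
|T_{q_2}|\leq m^{-n/2}R^{-n}\sum_{z\in L/RL}\ \sum_{y\in L/mL}\mathbf 1_{\Phi(z)\equiv0\ (R)}\ \mathbf 1_{\Psi_z(y,\cdot)\equiv0\ (m)},
\]
where $z$ is restricted by $(P(z+v_j),R)=1$ for all $j$.

At the real place we localize smoothly to balls of radius $\asymp\tau^{-1/2}$. After rescaling, the phase on such a ball is linear up to a function with bounded derivatives. Partial integration therefore gives
\[
T_\infty\ll\int_{\cU_3}\big(1+\tau^{1/2}|\Phi_\infty(u)|\big)^{-2n}du.
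\]
The function $(1+|\eta|)^{-2n}$ has a majorant with bounded and compactly supported Fourier transform. One can take a product over the coordinates of sums of two shifted Fej\'er kernels.

We insert this majorant, and detect the two congruences by additive characters indexed by $\theta$ and $y'$. The average over $\bv$ then factors into $W^r\overline W^r$. Since $m^{-n/2}R^{-n}=q_2^{-n/2}$, we get
\[
\E_\bv|T_{q_2}T_\infty|\ll(q_2\tau)^{-n/2}\sup_{z,u}\ m^{-n}\sum_{\theta,y,y'}\int_{|\theta_\infty|\ll\tau^{1/2}}|W|^{2r}d\theta_\infty.
\]
By Lemma~\ref{lem-W}
\[
|W|^{2r}\ll\big(R'(1+|\theta_\infty|)\big)^{-8n}+C^{-4n}.
\]
The second term contributes $O(1)$ to the supremum, and for the first the integral over $\theta_\infty$ converges.

Finally we count the triples $(\theta,y,y')$ one prime at a time. The number of local triples for which $p$ is trivial is at most $2p^n$ if $p\mid m$, and is $1$ otherwise. At most $p^{3nj}$ local triples are non-trivial with $j_p=j$. Hence
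\[
m^{-n}\sum_{\theta,y,y'}R'^{-8n}\leq\prod_{p\mid R}\Big(2+\sum_{j\geq1}p^{-5nj}\Big)\ll C^\eps.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Proposition~\ref{pro-moment}]
Fix $\alpha$ as in Lemma~\ref{lem-W}, and then $r$ so large that Lemmas~\ref{lem-sqfree} and \ref{lem-powerful} apply. On the exceptional set of Lemma~\ref{lem-sqfree} we use that all the $T$'s are bounded. It follows that (\ref{eq-expand}) is
\[
\ll C^{-n}+(q_1q_2\tau)^{-n/2}C^{\alpha/8+\eps}\ll C^{-n/2+\alpha/4}.\qedhere
\]
\end{proof}

\subsection{The proofs of Theorem~\ref{thm-hybrid} and Corollary~\ref{cor-pv}}
Let $\kappa$ be as in Proposition~\ref{pro-round}. Choose $\kappa'>0$ so that for large $C$ and $|h|\leq\kappa'\log C$, the element $g=g_0e^{-h}\gamma$ and its inverse have norm at most $C^\kappa$. We apply Proposition~\ref{pro-round} to these $h$ and Proposition~\ref{pro-cusp} to the others. By (\ref{eq-siegel}) there are $\nu,\delta_3>0$ such that
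\[
\overline\Theta(X)\ll X^nC^{-\delta_3}\qquad(C^{1/2-\nu}\leq X\leq C^{1/2+\nu}).
\]
We may decrease $\nu$ so that $n\nu\leq\delta_3$. In (\ref{eq-rep}) we use this bound in the middle range, (\ref{eq-trivial}) for smaller $X$ and (\ref{eq-long}) for larger $X$. The result is
\[
\xi\Big(\frac n{2d}+it,\chi\Big)\ll C^{n/4-n\nu/2+\eps}+C^{n/4+n\nu/2-\delta_3}\ll C^{n/4-n\nu/2+\eps}.
\]
This proves the theorem with $\delta=n\nu/3$. The corollary follows by Mellin inversion, after moving the contour to $\re s=n/2d$. \qed

\section{Examples}\label{sec-ex}

\subsection{Rings of small rank}\label{sec-rings}
In the following table $H$ is the image of the indicated group, $P$ is the discriminant and $d=n$. Since $\dim G=n$ the stabilizers are finite, so (A2) holds. The last column lists the denominators greater than $1$ of the roots of $b(s)$, taken from the tables in \cite{Kimura}.
\[
\begin{array}{|c|c|c|c|c|c|}
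\hline
\text{rank}&L&H&n&D&\text{excluded orders}\\
\hline
3&\mathrm{Sym}^3\Z^2&\mathrm{SL}_2&4&3&6\\
4&\Z^2\otimes\mathrm{Sym}^2\Z^3&\mathrm{SL}_2\times\mathrm{SL}_3&12&\leq6&4,\,6\\
5&\Z^4\otimes\wedge^2\Z^5&\mathrm{SL}_4\times\mathrm{SL}_5&40&\leq10&3,\,4,\,6,\,10\\
\hline
\end{array}
\]
The integral orbits correspond to cubic rings, to quartic rings with a cubic resolvent \cite{Bh3}, and to quintic rings with a sextic resolvent \cite{Bh4}.

The value of $D$ in the first row can be read off from the discriminant of a cubic form. In the other two rows the invariance under the diagonal torus of the first factor shows that $P$ has the same degree in each of the two, respectively four, matrices. This degree is $6$, respectively $10$, and the same argument applies to $P^*$. So Theorem~\ref{thm-t} holds with $\delta=1/12$ in all three cases, which proves Corollary~\ref{cor-rings}.

\subsection{The limit of a uniform saving}\label{sec-limit}
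Let $L$ be the $E_8$ lattice, $P$ its integral quadratic form and $H=\mathrm{SO}(P)$. Then $n=8$, $d=2$, and $\xi(s)$ is a constant multiple of $\zeta(s)\zeta(s-3)$. On the critical line $\re s=2$ the functional equation of $\zeta$ gives
\[
|\xi(2+it)|\asymp|t|^{3/2}=|t|^{n/4-1/2}.
\]
Thus the Lindel\"of hypothesis fails in this generality, and no saving larger than $1/2$ can hold for all spaces.

\subsection{Remaining questions}
The dependence on $D$ in Theorem~\ref{thm-t} comes from the points at which $\log|P|$ has a very flat third derivative along the chosen line. We do not know whether a saving independent of the space holds in general. For quartic and quintic rings one expects a saving much larger than $1/12$, since our argument uses only one direction in the lattice.

Theorem~\ref{thm-hybrid} does not cover the characters that are not admissible. When the order of $\chi_p$ is the denominator of a root of $b(s)$, the transform $\widehat K_p$ can exceed $p^{n/2}$ on the singular set, and (\ref{eq-dual}) is no longer available. To treat these characters one would have to count orbits that lie in the smaller singular strata modulo $p$, uniformly in the cusp.

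\end{document}
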